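# A short proof of universality for one-dimensional hierarchical coalescence processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faggionato, Martinelli, Roberto and Toninelli proved that the rescaled domain length of a hierarchical coalescence process, started from a renewal process, has a limit law that does not depend on the merging rates. We give a short, self-contained proof under the same hypotheses. The main step is to run one epoch on a finite chain of domains and to cut the chain at the points that survive. Only the two end pieces have to be computed, and each is a monotone run of independent clocks. The nonlinear identity linking consecutive epochs then follows by summing a geometric series.

## 1. Introduction

Coarsening in one dimension is often modelled by a row of intervals, or *domains*, that grow by merging. In several models the merges are sorted by scale: the short domains disappear before the longer ones begin to act. Two examples are the Paste-all model of breath figures [1] and the coarsening dynamics of the East model at low temperature [10]. Nonrigorous computations gave the same scaling profile for both.

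Faggionato, Martinelli, Roberto and Toninelli [2] explained this coincidence by introducing *hierarchical coalescence processes* (HCP). In the $n$th *epoch* of such a process, the domains with length in $[d^{(n)},d^{(n+1)})$ merge with their neighbors until none of them is left. The main result of [2], Theorem 2.19 there and Theorem 2.3 below, identifies the limit law of the domain length on the scale $d^{(n)}$. Its proof has three parts:

- (a) an epoch maps renewal processes to renewal processes;
- (b) the Laplace transforms $G_0,G_\infty$ of the domain length before and after an epoch satisfy $1-G_\infty=(1-G_0)e^{K}$, where $K$ is the contribution of the active lengths to $G_0$;
- (c) this recursion can be solved, and the solution has a scaling limit.

We know of two proofs of (b). In [2, Section 4 and Appendix E] one lists the sequences of jumps that can produce a domain, adds up their probabilities by means of an identity on permutations, and resums the resulting series. Faggionato, Roberto and Toninelli [3] instead determine a core for the Markov generator, assuming continuous rates, and integrate a differential equation, following [10]. Their method also covers triple merges, which we do not consider.

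The argument given here never examines how a domain is formed. Run the epoch on a *finite* chain of domains and cut it at the surviving points. This leaves a piece erased from the left end, some number of final domains, and a piece erased from the right end. Summing over chains of all sizes gives

$$
\frac1{1-G_0}=e^{K^-}\cdot\frac1{1-G_\infty}\cdot e^{K^+},\qquad K^-+K^+=K, \tag{1.1}
$$

which is (b). The exponentials appear because the $n$ clocks of an end piece must ring in one prescribed order out of $n!$. The same cutting gives (a).

For (c) we use the explicit measure $m=\sum_{k\ge1}\mu^{*k}/k$, where $\mu$ is the initial interval law. Each epoch deletes the part of $m$ lying in its active range. This replaces the complete monotonicity and inversion arguments of [2, Section 5]. The only results we quote are the uniqueness and continuity theorems for Laplace transforms.

Several ingredients come from earlier work. Our proof of (a) is a pathwise version of the one in [2, Section 3], and Lemma 3.1 is the "separation effect" of that paper. A left end piece also occurs in [2, Lemma 4.3], in the study of the leftmost point. Monotone runs of clocks are a familiar tool in random sequential adsorption; see, for example, [7]. The measure $m$ is the harmonic renewal measure of [8]. The linearization in (c) is that of [2] in other coordinates. For mean-field equations it goes back to Gallay and Mielke [6], and it is written as the truncation of a measure in [9, Section 2.2]. What appears to be new is the derivation of (b) from the factorization (1.1).

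## 2. Model and results

We recall the setting of [2] and state the results. For a measure $\sigma$ on $[0,\infty)$ we write $\widehat\sigma(s)=\int e^{-sx}\sigma(dx)$.

### 2.1. Simple point processes

A *simple point process* (SPP) is a random locally finite set $\xi\subset\mathbb R$. Its *domains* are the intervals between consecutive points. Let $\nu$ and $\mu$ be probability measures on $\mathbb R$ and $(0,\infty)$. We use the following laws.

- Under $\operatorname{Ren}(\nu,\mu)$, the leftmost point has law $\nu$ and is followed by an independent infinite sequence of i.i.d. domain lengths with law $\mu$.
- Under $\operatorname{Ren}(\mu\mid0)$, the origin belongs to $\xi$ and the domain lengths form a two-sided i.i.d. sequence with law $\mu$.
- Under $\operatorname{Ren}(\mu)$, the SPP is stationary and a.s. nonempty, and its Palm distribution is $\operatorname{Ren}(\mu\mid0)$. The law $\operatorname{Ren}_{\mathbb Z}(\mu)$ is defined in the same way for subsets of $\mathbb Z$ and integer translations.

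In both stationary cases the Palm condition means that, for some $\kappa\in(0,\infty)$ and all measurable $f\ge0$,

$$
\mathbb E\sum_{x\in\xi\cap[0,1)}f(\xi-x)=\kappa\,\mathbb E_{\operatorname{Ren}(\mu\mid0)}[f(\xi)]. \tag{2.1}
$$

### 2.2. One-epoch coalescence process

Fix $0<d_{\min}<d_{\max}$ and bounded measurable functions $\lambda_\ell,\lambda_r\ge0$ on $[d_{\min},\infty)$, with sum $\lambda$. Assume that

- (A1) $\lambda(d)>0$ exactly when $d\in[d_{\min},d_{\max})$;
- (A2) $d_{\max}\le2d_{\min}$.

Lengths in $[d_{\min},d_{\max})$ are called *active*.

The *one-epoch coalescence process* (OCP) starts from an SPP $\xi(0)$ whose domains have length at least $d_{\min}$. Each domain of active length $d$ receives, independently, an exponential clock $T$ of rate $\lambda(d)$ and an independent sign $C$. The sign is $-1$ with probability $\lambda_r(d)/\lambda(d)$ and $+1$ otherwise. The other domains receive $T=\infty$ and $C=+1$.

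A domain *aims* at its left endpoint if $C=-1$ and at its right endpoint if $C=+1$. If $T<\infty$ and both endpoints are still present at time $T$, the domain *fires*: it erases the endpoint at which it aims. By (A2), a domain created by a merge is inactive and needs no clock. We write $\xi(t)$ for the set of points present at time $t$, and $\xi(\infty)=\bigcap_t\xi(t)$.

**Theorem 2.1 (Renewal property).** *Let $\mu$ be a probability measure on $[d_{\min},\infty)$ and let $t\in[0,\infty]$. There is a probability measure $\mu_t$ on $[d_{\min},\infty)$, carried by $[d_{\max},\infty)$ when $t=\infty$, with the following properties.*

*(i) If $\xi(0)$ has law $\operatorname{Ren}(\nu,\mu)$, then $\xi(t)$ has law $\operatorname{Ren}(\nu_t,\mu_t)$ for some $\nu_t$.*

*(ii) If $\xi(0)$ has law $\operatorname{Ren}(\mu\mid0)$, then the event $\{0\in\xi(t)\}$ has positive probability. Given this event, $\xi(t)$ has law $\operatorname{Ren}(\mu_t\mid0)$.*

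*(iii) If $\xi(0)$ has law $\operatorname{Ren}(\mu)$ or $\operatorname{Ren}_{\mathbb Z}(\mu)$, then $\xi(t)$ has law $\operatorname{Ren}(\mu_t)$ or $\operatorname{Ren}_{\mathbb Z}(\mu_t)$, respectively.*

**Theorem 2.2 (Recursive identity).** *For $t\in[0,\infty]$ and $s>0$,*

$$
1-\widehat\mu_t(s)=\bigl(1-\widehat\mu(s)\bigr)e^{K_t(s)},\qquad
K_t(s):=\int_{[d_{\min},d_{\max})}\bigl(1-e^{-t\lambda(x)}\bigr)e^{-sx}\mu(dx). \tag{2.2}
$$

*For $t=\infty$ the factor $1-e^{-t\lambda(x)}$ equals $1$, so $\mu_\infty$ does not depend on the rates.*

These theorems are proved in Sections 3 and 4.

### 2.3. The hierarchical coalescence process

Let $1=d^{(1)}<d^{(2)}<\cdots$ satisfy $d^{(n+1)}\le2d^{(n)}$ and $d^{(n)}\to\infty$. The HCP is a sequence of OCPs $\xi^{(n)}(\cdot)$ linked by $\xi^{(n+1)}(0)=\xi^{(n)}(\infty)$. The $n$th one has $d_{\min}=d^{(n)}$, $d_{\max}=d^{(n+1)}$, fresh clocks and signs, and arbitrary rates satisfying (A1).

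Suppose that $\xi^{(1)}(0)$ has law $\operatorname{Ren}(\nu,\mu)$, $\operatorname{Ren}(\mu)$ or $\operatorname{Ren}_{\mathbb Z}(\mu)$, where $\mu$ is carried by $[1,\infty)$. By Theorem 2.1, each $\xi^{(n)}(0)$ is a renewal SPP of the same kind, whose interval law $\mu^{(n)}$ is carried by $[d^{(n)},\infty)$. Let $X^{(n)}$ have law $\mu^{(n)}$ and put $Z^{(n)}=X^{(n)}/d^{(n)}$.

**Theorem 2.3 (Universality; [2, Theorem 2.19]).** *Let $g=\widehat\mu$ and assume that*

$$
\lim_{s\downarrow0}\frac{-s\,g'(s)}{1-g(s)}=c_0. \tag{2.3}
$$

*Then $c_0\in[0,1]$ and, for every $s>0$,*

$$
\lim_{n\to\infty}\mathbb E\bigl[e^{-sZ^{(n)}}\bigr]=g^{(\infty)}_{c_0}(s):=1-\exp\Bigl\{-c_0\int_1^\infty\frac{e^{-sx}}x\,dx\Bigr\}. \tag{2.4}
$$

*If $c_0>0$, then $Z^{(n)}$ converges weakly to a random variable with Laplace transform $g_{c_0}^{(\infty)}$. Its density vanishes on $(-\infty,1)$, is continuous on $[1,\infty)$, and equals*

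$$
z_{c_0}(x)=\sum_{k\ge1}\frac{(-1)^{k+1}c_0^k}{k!}\,\rho_k(x), \tag{2.5}
$$

*where $\rho_k$ is the $k$-fold convolution of $\rho_1(x)=x^{-1}\mathbf 1_{x\ge1}$. If $c_0=0$, then $Z^{(n)}\to\infty$ in probability.*

The proof is given in Section 5.

**Remark 2.4.** The case $c_0=0$ is not singled out in [2]. Since $g^{(\infty)}_0$ vanishes on $(0,\infty)$, the limit variable must then be read as $+\infty$.

**Remark 2.5.** If $\mu$ has finite mean, then $-g'(s)$ and $(1-g(s))/s$ both tend to that mean. Hence (2.3) holds with $c_0=1$.

## 3. Renewal property in the OCP: Proof of Theorem 2.1

In this section and the next we fix $t\in[0,\infty]$ and replace every clock $T\ge t$ by $\infty$. Almost surely, $\xi(t)$ is then the set of points that are never erased.

### 3.1. Words and survivors

A *letter* is a triple $w_i=(d_i,T_i,C_i)$, consisting of the length, clock and sign of a domain $[x_{i-1},x_i]$. A *word* is a finite or infinite sequence of consecutive letters, and the $x_i$ are its *points*. A word with $n\ge0$ letters has $n+1$ points.

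Call a word *regular* if its finite clocks are distinct and it contains no infinite run of consecutive letters with strictly monotone clocks. A word with i.i.d. letters is a.s. regular, because $k$ given clocks are strictly increasing, or strictly decreasing, with probability at most $1/k!$ each. All words below are regular.

We let each word evolve by itself, with nothing beyond its ends. The set $F$ of letters that fire satisfies

$$
i\in F\iff T_i<\infty\ \text{ and there is no } j\in F \text{ with } j+C_j=i \text{ and } T_j<T_i. \tag{3.1}
$$

This rule has exactly one solution. Indeed, it refers only to neighbors with smaller clocks, so by regularity the recursion terminates. A point *survives* if no letter of $F$ aims at it.

**Lemma 3.1 (Cutting).** *Cut a word $w$ at a point $x$ into two possibly empty words $u$ and $v$. Then $x$ survives in $w$ if and only if it survives in both $u$ and $v$. In that case the survivors of $w$ are those of $u$ together with those of $v$.*

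*Proof.* Let $F$ be any set of letters none of which aims at $x$. Then no pair $i,j$ in (3.1) lies on opposite sides of $x$. Hence $F$ solves (3.1) for $w$ if and only if its two parts solve (3.1) for $u$ and $v$.

Apply this to $F(w)$ if $x$ survives in $w$, and to $F(u)\cup F(v)$ if $x$ survives in both $u$ and $v$. In either case uniqueness gives $F(w)=F(u)\cup F(v)$. ∎

We shall also use the following fact and its mirror image:

$$
\text{if letter } i \text{ erases } x_{i-1} \text{ and } x_i \text{ is erased, then letter } i+1 \text{ erases } x_i \text{ and } T_i<T_{i+1}. \tag{3.2}
$$

Indeed, letter $i$ does not aim at $x_i$, so only letter $i+1$ can erase it, and (3.1) for $i$ excludes $T_{i+1}<T_i$.

**Lemma 3.2.** *Every finite word has a survivor. An infinite word has infinitely many survivors in each direction in which it is infinite.*

*Proof.* A set of $n$ letters cannot erase $n+1$ points. Now suppose that the word is infinite to the right and that all $x_i$ with $i\ge j$ are erased. If one of them is erased by the letter on its right, (3.2) produces an infinite increasing run of clocks. Otherwise each is erased by the letter on its left, and the mirror image of (3.2) gives $T_j>T_{j+1}>\cdots$. Both cases contradict regularity. The left direction is symmetric. ∎

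We need three classes of finite words:

- $\mathcal L$: the only survivor is the right end;
- $\mathcal R$: the only survivor is the left end;
- $\mathcal B$: the word is nonempty and the survivors are exactly its two ends.

The empty word belongs to both $\mathcal L$ and $\mathcal R$. Let $w_1,w_2,\dots$ be the i.i.d. letters obtained from domains with i.i.d. lengths of law $\mu$. For each class $\mathcal C$ define a measure on $[0,\infty)$ by

$$
\pi_{\mathcal C}(A)=\sum_{n\ge0}\mathbb P\bigl(w_1\cdots w_n\in\mathcal C,\ d_1+\dots+d_n\in A\bigr),
$$

and set $\mu_t:=\pi_{\mathcal B}$.

### 3.2. Proof of Theorem 2.1

(i) Place the infinite word $w_1w_2\cdots$ with its left end at $0$. Let $y_0<y_1<\cdots$ be its survivors, which exist by Lemma 3.2, and let $p=\mathbb P(y_0=0)$.

Fix indices $0\le i_0<\dots<i_k$ and cut the word at $x_{i_0},\dots,x_{i_k}$ into pieces $u,b_1,\dots,b_k,v$. By Lemma 3.1, these points are the first $k+1$ survivors exactly when $u\in\mathcal L$, every $b_j\in\mathcal B$, and the left end of $v$ survives in $v$. The pieces are independent, and the last event has probability $p$. Summing over the indices gives

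$$
\mathbb P\bigl(y_0\in A_0,\ y_j-y_{j-1}\in A_j\text{ for }1\le j\le k\bigr)=p\,\pi_{\mathcal L}(A_0)\prod_{j=1}^k\mu_t(A_j). \tag{3.3}
$$

The cases $k=0$ and $k=1$ show that $p>0$ and that $p\,\pi_{\mathcal L}$ and $\mu_t$ are probability measures. Translating by the independent first point proves (i), with $\nu_t=\nu*(p\,\pi_{\mathcal L})$.

When $t=\infty$, a one-letter word in $\mathcal B$ is inactive. A longer word has length at least $2d_{\min}\ge d_{\max}$. So $\mu_\infty$ is carried by $[d_{\max},\infty)$.

(ii) Take $A_0=\{0\}$ in (3.3). Given that the end of a right-infinite word survives, the gaps between its survivors are i.i.d. with law $\mu_t$. The same proof applies to a left-infinite word, with $\mathcal R$ in place of $\mathcal L$, the same class $\mathcal B$, and some survival probability $p'>0$.

Under $\operatorname{Ren}(\mu\mid0)$ the words on the two sides of $0$ are independent. By Lemma 3.1 the origin survives with probability $pp'$, and conditionally on this the survivors have law $\operatorname{Ren}(\mu_t\mid0)$.

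(iii) Let $f(\zeta)$ be the probability that the word built on a configuration $\zeta$ is not regular. This function is translation invariant and vanishes a.s. under $\operatorname{Ren}(\mu\mid0)$. By (2.1), $f(\xi(0))=0$ a.s. on the event that $\xi(0)$ meets $[0,1)$, and hence a.s. by stationarity. So $\xi(t)$ is a.s. nonempty by Lemma 3.2. It is stationary because the dynamics commutes with translations.

For measurable $\varphi\ge0$, now apply (2.1) to $f(\zeta)=\mathbb E_\zeta[\varphi(\xi(t));\,0\in\xi(t)]$, where $\mathbb E_\zeta$ refers to the OCP started from $\zeta$. By (ii),

$$
\mathbb E\sum_{x\in\xi(t)\cap[0,1)}\varphi(\xi(t)-x)=\kappa\,pp'\;\mathbb E_{\operatorname{Ren}(\mu_t\mid0)}[\varphi(\xi)].
$$

This is (2.1) for $\xi(t)$ and $\mu_t$. ∎

## 4. Recursive identity in the OCP: Proof of Theorem 2.2

Fix $s>0$ and start from

$$
\frac1{1-\widehat\mu(s)}=\sum_{n\ge0}\mathbb E\bigl[e^{-s(d_1+\dots+d_n)}\bigr].
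$$

Split the $n$th term according to the set of survivors of the *finite* word $w_1\cdots w_n$, which is nonempty by Lemma 3.2. By Lemma 3.1, this set equals $\{x_{i_0},\dots,x_{i_k}\}$ exactly when cutting at these points gives pieces

$$
u\in\mathcal L,\qquad b_1,\dots,b_k\in\mathcal B,\qquad v\in\mathcal R.
$$

For fixed indices the pieces are independent and their lengths add. Summing over $n$ and the indices amounts to summing freely over the number of letters in each piece. All terms are nonnegative, so

$$
\frac1{1-\widehat\mu(s)}=\sum_{k\ge0}\widehat\pi_{\mathcal L}(s)\,\widehat\mu_t(s)^k\,\widehat\pi_{\mathcal R}(s)=\frac{\widehat\pi_{\mathcal L}(s)\,\widehat\pi_{\mathcal R}(s)}{1-\widehat\mu_t(s)}. \tag{4.1}
$$

It remains to compute the two end factors. We have

$$
w_1\cdots w_n\in\mathcal L\iff C_1=\dots=C_n=-1\ \text{ and }\ T_1<\dots<T_n<\infty. \tag{4.2}
$$

For the forward implication, only letter $1$ can erase $x_0$, and (3.2) then applies to $x_1,\dots,x_{n-1}$ in turn. Conversely, under the conditions on the right, $F=\{1,\dots,n\}$ solves (3.1).

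Put $K^\pm(s)=\mathbb E[e^{-sd_1};\,T_1<\infty,\ C_1=\pm1]$. Since the clocks $T\ge t$ were set to $\infty$, we have $K^-+K^+=K_t$. The weight

$$
\prod_{i=1}^n e^{-sd_i}\,\mathbf 1\{T_i<\infty,\ C_i=-1\}
$$

has mean $K^-(s)^n$ and is symmetric in the i.i.d. letters. Each of the $n!$ orderings of the clocks therefore contributes equally to this mean. By (4.2),

$$
\widehat\pi_{\mathcal L}(s)=\sum_{n\ge0}\frac{K^-(s)^n}{n!}=e^{K^-(s)}.
$$

In the same way $\widehat\pi_{\mathcal R}(s)=e^{K^+(s)}$. Substituting in (4.1) gives (2.2). ∎

## 5. Asymptotics of the interval law in the HCP: Proof of Theorem 2.3

We use two textbook facts about measures on $[0,\infty)$; see [4, Section XIII.1], and [5, Section 3.2] for discontinuous test functions.

- *Uniqueness.* A measure whose Laplace transform is finite on $(0,\infty)$ is determined by that transform.
- *Continuity.* Suppose that the transforms of finite measures $\sigma_n$ converge at every point of $[0,\infty)$ to a finite function that is continuous at $0$. Then this function is the transform of a finite measure $\sigma$, and $\int f\,d\sigma_n\to\int f\,d\sigma$ for every bounded Borel function $f$ that is continuous $\sigma$-almost everywhere.

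### 5.1. Solution of the recursion

Define

$$
m_n=\sum_{k\ge1}\frac{(\mu^{(n)})^{*k}}k,\qquad\text{so that}\qquad \widehat m_n(s)=-\log\bigl(1-\mathbb E[e^{-sX^{(n)}}]\bigr),\quad s>0.
$$

The terms with $k\ge2$ are carried by $[2d^{(n)},\infty)$. Hence $m_n$ agrees with $\mu^{(n)}$ on $[0,d^{(n+1)})$. Taking logarithms in (2.2) with $t=\infty$ therefore gives

$$
\widehat m_{n+1}(s)=\widehat m_n(s)-\int_{[0,d^{(n+1)})}e^{-sx}\,m_n(dx).
$$

By uniqueness, $m_{n+1}$ is the restriction of $m_n$ to $[d^{(n+1)},\infty)$. So $m_n$ is the restriction of $m:=m_1$ to $[d^{(n)},\infty)$, and

$$
\mathbb E\bigl[e^{-sZ^{(n)}}\bigr]=1-\exp\Bigl\{-\int_{[d^{(n)},\infty)}e^{-sx/d^{(n)}}\,m(dx)\Bigr\}. \tag{5.1}
$$

### 5.2. Passage to the limit

Since $0\le ye^{-y}\le1-e^{-y}$ for $y\ge0$, the ratio in (2.3) lies in $[0,1]$, and so does $c_0$. Differentiating $\widehat m=-\log(1-g)$ shows that (2.3) is the statement

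$$
\lim_{r\downarrow0}\ r\int xe^{-rx}\,m(dx)=c_0. \tag{5.2}
$$

Fix $s>0$ and write $D=d^{(n)}$. Let $\sigma_n$ be the image of the finite measure $(x/D)e^{-sx/D}\,m(dx)$ under $x\mapsto x/D$. For every $u\ge0$, (5.2) with $r=(s+u)/D$ gives

$$
\widehat\sigma_n(u)=\frac1D\int xe^{-(s+u)x/D}\,m(dx)\longrightarrow\frac{c_0}{s+u}.
$$

The limit is the transform of $c_0e^{-sy}\,dy$. The function $\rho_1(y)=y^{-1}\mathbf 1_{y\ge1}$ is bounded and has a single discontinuity, so the continuity theorem yields

$$
\int_{[D,\infty)}e^{-sx/D}\,m(dx)=\int\rho_1\,d\sigma_n\longrightarrow c_0E(s),\qquad E(s):=\int_1^\infty\frac{e^{-sy}}y\,dy.
$$

Together with (5.1), this proves (2.4).

If $c_0=0$, then $\mathbb P(Z^{(n)}\le M)\le e^M\,\mathbb E[e^{-Z^{(n)}}]\to0$ for every $M$. If $c_0>0$, then $g^{(\infty)}_{c_0}(0+)=1$ because $E(0+)=\infty$. By the continuity theorem, $Z^{(n)}$ then converges weakly to a probability law $\eta$ with transform $g^{(\infty)}_{c_0}$.

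### 5.3. The limit density

The function $\rho_k$ vanishes on $(-\infty,k)$ and has Laplace transform $E^k$. Expanding the exponential in (2.4) gives

$$
\widehat\eta+\sum_{k\ge2\text{ even}}\frac{c_0^k}{k!}E^k=\sum_{k\ge1\text{ odd}}\frac{c_0^k}{k!}E^k.
$$

Both sides are transforms of nonnegative measures and are finite on $(0,\infty)$, so the two measures coincide. On a bounded interval only finitely many $\rho_k$ are nonzero, and subtraction gives (2.5).

Finally, $\rho_1$ is continuous on $[1,\infty)$. For $k\ge2$, the function $\rho_k=\rho_1*\rho_{k-1}$ is continuous on $\mathbb R$, being the convolution of two locally bounded functions supported in $[0,\infty)$. Hence $z_{c_0}$ is continuous on $[1,\infty)$. ∎
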